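\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks[3]

\begin{document}

\title{Short Exponential Sums Related to Maass Forms\\ for $\mathrm{SL}(3,\mathbb Z)$, and $\Omega$-results for $\mathrm{SL}(n,\mathbb Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a linear exponential sum over $[M,M+\Delta]$, weighted by the Fourier coefficients of a Maass form for $\mathrm{SL}(3,\mathbb Z)$, is $\ll\Delta^{1/5}M^{11/20+\eps}$ uniformly in the frequency. This improves on Miller's bound $M^{3/4+\eps}$ whenever $\Delta$ is smaller than $M$ by a power, and it gives cancellation in every interval longer than $M^{11/16+\eps}$. For almost all intervals the exponent $11/16$ is lowered to $7/12$. For every $n$ we also prove the expected result $\Omega(\Delta^{1/2})$ for untwisted sums with $M^{1-1/(n-1)}\le\Delta\le cM^{1-1/n}$. All the results are unconditional.
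\end{abstract}

\section{Introduction}

\subsection{Short exponential sums related to cusp forms}

The normalised Fourier coefficients $a(m)$ of a cusp form should be orthogonal to every additive character, even on short intervals. One therefore asks for bounds for
\begin{equation}\label{linear}
\sum_{M\le m\le M+\Delta}a(m)\,e(m\alpha),\qquad1\le\Delta\le M,
\end{equation}
which are uniform in $\alpha\in\mathbb R$. The coefficients have size one in mean square, so by cancellation we mean a bound smaller than $\Delta$ by a power of $M$.

For holomorphic cusp forms for $\mathrm{SL}(2,\mathbb Z)$, Wilton \cite{Wilton} and Jutila \cite{Jutila-Ramanujan} showed that \eqref{linear} is $\ll M^{1/2}\log M$ and $\ll M^{1/2}$, respectively. Ernvall-Hyt\"onen and Karppinen \cite{EK} proved that short sums are smaller than long ones. In particular, they obtained the bound $\Delta^{1/6}M^{1/3+\eps}$ for $M^{2/5}\ll\Delta\ll M^{5/8}$. J\"a\"asaari and Vesalainen \cite{JV} treated Maass forms for the same group.

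In $\mathrm{GL}(3)$ the counterpart of Wilton's theorem is due to Miller \cite{Miller}:
\[\sum_{m\le M}A(m,1)\,e(m\alpha)\ll M^{3/4+\eps}.\]
This shows no cancellation in \eqref{linear} when $\Delta\le M^{3/4}$, and to our knowledge no counterpart of the theorem of Ernvall-Hyt\"onen and Karppinen has been available. For a recent discussion, see \cite[Remark 1.5]{Kim}.

Lower bounds in $\mathrm{GL}(n)$ were found by Ernvall-Hyt\"onen, J\"a\"asaari and Vesalainen \cite{EJV}. They showed that for $M^{1-1/n+\eps}\ll\Delta\ll M^{1-1/(2n)}$ there are resonating frequencies at which a smoothed form of \eqref{linear} has size $\Delta M^{1/(2n)-1/2}$. From this they deduced that
\begin{equation}\label{old-omega}
\sum_{M\le m\le M+\Delta}A(m,1,\ldots,1)=\Omega\bigl(\Delta\,M^{1/(2n)-1/2}\bigr)
\end{equation}
when $\Delta=o(M^{1/2-\vartheta-\eps})$, where $\vartheta$ is an exponent towards the Ramanujan--Petersson conjecture. One expects $\Omega(\Delta^{1/2})$ for all $\Delta=o(M^{1-1/n})$, as Ivi\'c \cite{Ivic} proved in $\mathrm{GL}(2)$. J\"a\"asaari \cite{J1} evaluated the mean square of these sums in a range of lengths under the generalised Lindel\"of hypothesis and a weak form of the Ramanujan--Petersson conjecture. He later obtained unconditional $\Omega$-results for $n=3$, with rational twists as well \cite{J2}.

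\subsection{What is done in this paper}

Throughout, $\psi$ is a fixed Hecke--Maass cusp form for $\mathrm{SL}(n,\mathbb Z)$ with Fourier coefficients $A(m_1,\ldots,m_{n-1})$, normalised by $A(1,\ldots,1)=1$. The main result is the following.

\begin{theorem}\label{pointwise}
Let $n=3$. For $1\le\Delta\le M$ we have, uniformly in $\alpha\in\mathbb R$,
\[\sum_{M\le m\le M+\Delta}A(m,1)\,e(m\alpha)\ll\Delta^{1/5}\,M^{11/20+\eps}.\]
\end{theorem}

The bound is Miller's multiplied by $(\Delta/M)^{1/5}$, and it shows cancellation as soon as $\Delta\ge M^{11/16+\eps}$. No weight function is needed, and no bound towards the Ramanujan--Petersson conjecture at the finite places is used. Most intervals behave better, even if the frequency is chosen separately for each of them.

\begin{theorem}\label{almost-all}
Let $n=3$. For $1\le\Delta\le M$ we have
\[\frac1M\int\limits_M^{2M}\sup_{\alpha\in\mathbb R}\Bigl|\sum_{x\le m\le x+\Delta}A(m,1)\,e(m\alpha)\Bigr|^2\dd x\ll\Delta^{8/7}\,M^{1/2+\eps}.\]
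\end{theorem}

Thus almost all intervals of length $\Delta\ge M^{7/12+\eps}$ exhibit cancellation at all frequencies at once. This covers the whole range $\Delta\gg M^{2/3+\eps}$ of the resonance formula of \cite{EJV}, and goes below it. A standard consequence is a bound for triple correlations, non-trivial in the same range.

\begin{corollary}\label{triple}
Let $n=3$ and $1\le\Delta\le M$. For any sequences $b$ and $c$ bounded by $1$,
\[\sum_{1\le h\le\Delta}\ \sum_{M\le m\le2M}A(m,1)\,b(m+h)\,c(m+2h)\ll\Delta^{4/7}\,M^{5/4+\eps}.\]
\end{corollary}

In the opposite direction we prove a result for every $n$.

\begin{theorem}\label{omega}
Let $n\ge2$. There is a constant $c>0$ such that, for all large $M$ and $1\le\Delta\le cM^{1-1/n}$,
\[\frac1M\int\limits_M^{2M}\Bigl|\sum_{x\le m\le x+\Delta}A(m,1,\ldots,1)\Bigr|^2\dd x\gg\min\bigl\{\Delta,\ \Delta^2M^{1/(n-1)-1}\bigr\}.\]
\end{theorem}

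For $\Delta\ge M^{1-1/(n-1)}$ this is the expected result $\Omega(\Delta^{1/2})$, free of the two hypotheses of \cite{J1}. For smaller $\Delta$ it replaces $1/(2n)$ in \eqref{old-omega} by $1/(2n-2)$ and removes the restriction involving $\vartheta$. In view of \cite{Ivic,J2}, the interest lies in the case $n\ge4$.

The upper bounds are proved as follows. We split the test function, in frequency along Farey arcs and in space along intervals, into bump functions times rational additive characters. The Voronoi transforms of these pieces are nearly orthogonal, and Theorem \ref{sieve} expresses this as a large sieve inequality. Its strength depends on how many pieces occur, but not on where they lie. This gives the uniformity in $\alpha$, and it allows unrelated frequencies in different intervals.

Several ideas here are borrowed. The combination of a Farey dissection with Voronoi summation is Jutila's \cite{Jutila-Lectures}. Applying Cauchy--Schwarz and Poisson summation after the $\mathrm{GL}(3)$ Voronoi formula, with Farey arcs of reduced order, is the method of Munshi \cite{Munshi}. The balancing behind our exponent is the one in Aggarwal's refinement of that method for the twists $m^{it}$ \cite{Aggarwal}; see also \cite{KMS} for the twists $e(\alpha m^\beta)$. The passage to many intervals is the Hal\'asz--Montgomery method. Lemma \ref{lower-rs} uses the power sieve idea of Jiang \cite{Jiang}.

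Some natural aims are not reached. We do not obtain cancellation in every interval for $M^{2/3}\le\Delta\le M^{11/16}$, we do not improve Miller's exponent for $\Delta=M$, and we prove no upper bound for $n\ge4$. Nor do we prove $\Omega(\Delta^{1/2})$ below the length $M^{1-1/(n-1)}$.

\section{Notation}

We use $\ll$, $\gg$, $\asymp$ and $O$ in their usual sense. Implied constants may depend on $\psi$, on $\eps$, on fixed weight functions, and on the order of a derivative. The letter $\eps$ stands for an arbitrarily small positive number, and $B$ for an arbitrarily large one; neither need be the same at each occurrence. We assume that $M$ is large. A quantity is called negligible if it is $O(M^{-B})$ for every $B$.

We write $s=\sigma+it$, $e(x)=e^{2\pi ix}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Fourier and Mellin transforms are
\[\widehat f(\xi)=\int_{\mathbb R}f(x)\,e(-\xi x)\dd x,\qquad\widetilde f(s)=\int_0^\infty f(x)\,x^{s-1}\dd x.\]
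The divisor function is $\tau$, and $S(a,b;c)$ is the Kloosterman sum. We fix a smooth function $\eta\colon\mathbb R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\section{Basic properties of the $L$-functions}

In this section and in Section \ref{omega-section} we abbreviate $A(m)=A(m,1,\ldots,1)$. General references are \cite{Goldfeld} and \cite[Chapter 5]{IK}. The function $L(s)=\sum A(m)m^{-s}$ is entire, has polynomial growth in vertical strips, and satisfies
\begin{equation}\label{fe}
L(s)=\gamma(s)\,\widetilde L(1-s),\qquad\gamma(s)=\pi^{n(s-1/2)}\,\frac{\widetilde G(1-s)}{G(s)}.
\end{equation}
Here $\widetilde L(s)=\sum\overline{A(m)}\,m^{-s}$, and
\[G(s)=\prod_{\ell=1}^n\Gamma\Bigl(\frac{s-\lambda_\ell}2\Bigr),\qquad\widetilde G(s)=\prod_{\ell=1}^n\Gamma\Bigl(\frac{s+\lambda_\ell}2\Bigr),\]
with $\sum\lambda_\ell=0$ and $|\Re\lambda_\ell|<1/2$.

Let $\varrho(m)$ be the coefficients of the Rankin--Selberg $L$-function $L(s,\psi\times\widetilde\psi)$. They are multiplicative, $\varrho(m)\ge|A(m)|^2$ with equality for squarefree $m$, and $\sum_{m\le x}\varrho(m)\asymp x$. For $n=3$ the same theory gives
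\begin{equation}\label{rs}
\sum_{d^2m\le x}|A(d,m)|^2\ll x.
\end{equation}
We need two further facts, for which see \cite{LRS1,LRS2}. First,
\begin{equation}\label{lrs}
\varrho(p^k)\le(k+1)^{n^2}p^{k-2k/(n^2+1)}.
\end{equation}
Secondly, if $\chi$ is a primitive character modulo $q>1$, then $\sum\varrho(m)\chi(m)m^{-s}$ is an entire $L$-function of conductor $q^{n^2}$. Moving the line of integration to $\sigma=-1$ therefore gives, for a fixed $W\in C_{\mathrm c}^\infty(\mathbb R_+)$,
\begin{equation}\label{twisted-rs}
\sum_m\varrho(m)\,\chi(m)\,W(m/x)\ll q^{3n^2/2}x^{-1}.
\end{equation}
The next lemma is needed only for Theorem \ref{omega}.

\begin{lemma}\label{lower-rs}
There is a constant $K>1$ such that $\sum_{N<m\le KN}|A(m)|^2\gg N$ for all $N\ge1$.
\end{lemma}

\begin{proof}
Fix $k\ge2$, and let $x$ be large. Let $\mathcal L$ be the set of primes $\ell\le x^{1/(3n^2)}$ with $\ell\equiv1\pmod k$, and for each of them choose a character $\chi_\ell$ modulo $\ell$ of order $k$. Then $\chi_\ell(p^k)=1$ for $p\ne\ell$. Take $W\ge0$ with $W=1$ on $[1,2]$. Opening the square and using \eqref{twisted-rs} for $\chi_\ell\overline{\chi_{\ell'}}$ with $\ell\neq\ell'$, we get
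\[(\#\mathcal L-1)^2\sum_{x\le p^k\le2x}\varrho(p^k)\le\sum_m\varrho(m)\,W\Bigl(\frac mx\Bigr)\Bigl|\sum_{\ell\in\mathcal L}\chi_\ell(m)\Bigr|^2\ll x\,\#\mathcal L.\]
As $\#\mathcal L\gg_kx^{1/(4n^2)}$, the series $\sum_p\varrho(p^k)p^{-k}$ converges. By \eqref{lrs}, so does the double series over all $p$ and all $k>n^2+1$. Hence $\sum\varrho(b)/b<\infty$, where $b$ runs over the squarefull numbers.

Put $E(x)=\sum_{m\le x}|A(m)|^2\ll x$. Each integer is the product of a squarefull number and a squarefree number coprime to it, so for any $b_0\ge1$,
\[x\ll\sum_{m\le x}\varrho(m)\le\sum_b\varrho(b)\,E(x/b)\le E(x)\sum_{b\le b_0}\varrho(b)+O\Bigl(x\sum_{b>b_0}\frac{\varrho(b)}b\Bigr).\]
Taking $b_0$ large shows that $E(x)\asymp x$, and the lemma follows.
\end{proof}

\section{Useful results}

We use the Voronoi formula of Miller and Schmid \cite{MS} (see also \cite{GL}), in the following normalisation.

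\begin{theorem}\label{voronoi}
Let $n=3$, $f\in C_{\mathrm c}^\infty(\mathbb R_+)$ and $a\overline a\equiv1\pmod q$. Then
\[\sum_{m\ge1}A(m,1)\,e\Bigl(\frac{am}q\Bigr)f(m)=q\sum_\pm\sum_{d\mid q}\sum_{m\ge1}\frac{A(d,m)}{dm}\,S\Bigl(\overline a,\pm m;\frac qd\Bigr)\,\Omega_\pm\Bigl(\frac{d^2m}{q^3}\Bigr),\]
where, for any $\sigma\le1/2$,
\[\Omega_\pm(y)=\frac1{2\pi i}\int\limits_{(\sigma)}\widetilde f(s)\,\frac{\pi^{3s-3/2}}2\left(\frac{\widetilde G(1-s)}{G(s)}\mp i\,\frac{\widetilde G(2-s)}{G(1+s)}\right)y^s\dd s.\]
\end{theorem}

The asymptotics of these integrals are given in \cite[Lemma 6.1]{Li} and \cite[Lemma 6]{Blomer}; compare \cite[Section 5]{EJV} for general $n$.

\begin{theorem}\label{asymptotics}
Let $f\ll1$ be supported in $[M/2,4M]$, and let $My\gg1$. There are constants $c_{\ell,\kappa}^\pm$, depending only on $\psi$, such that for every fixed $J$,
\[\Omega_\pm(y)=\sum_{\ell=1}^J\sum_{\kappa=\pm1}c_{\ell,\kappa}^\pm\,y\int\limits_0^\infty\frac{f(x)}{(xy)^{\ell/3}}\,e\bigl(3\kappa(xy)^{1/3}\bigr)\dd x+O\bigl((My)^{1-J/3}\bigr).\]
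\end{theorem}

We also need two classical inequalities (see \cite{Montgomery}). For vectors $b$ and $v_\pi$ in an inner product space,
\begin{equation}\label{halasz}
\sum_\pi|(b,v_\pi)|^2\le\|b\|^2\max_\pi\sum_{\pi'}|(v_\pi,v_{\pi'})|.
\end{equation}
If the real numbers $\theta_m$ are $\delta$-spaced and $I$ is an interval, then
\begin{equation}\label{mvt}
\int_I\Bigl|\sum_mb_m\,e(\theta_mz)\Bigr|^2\dd z\ll\bigl(|I|+\delta^{-1}\bigr)\sum_m|b_m|^2.
\end{equation}
Only one exponential integral has to be estimated.

\begin{lemma}\label{integral}
Fix $W\in C_{\mathrm c}^\infty(\mathbb R_+)$, and put $I(\mu,\rho)=\int W(v)\,e(\mu v^{1/3}+\rho v)\dd v$. Then $I(\mu,0)\ll\langle\mu\rangle^{-2}$. If $Y\ge1$, $\mu\ll Y$ and $\rho\ne0$, then
\[I(\mu,\rho)\ll|\rho|^{-1/2}\,(1+|\rho|/Y)^{-1}.\]
\end{lemma}

\begin{proof}
The first claim follows on substituting $v=z^3$. The second is trivial for $|\rho|\le1$. If $|\rho|>1$ and $|\mu|\le c|\rho|$ for a small constant $c$, two integrations by parts give $I\ll\rho^{-2}$, which suffices. Otherwise $|\rho|\ll|\mu|\ll Y$, and the second derivative test gives $I\ll|\mu|^{-1/2}\ll|\rho|^{-1/2}$.
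\end{proof}

\section{A large sieve inequality for Maass forms for $\mathrm{SL}(3,\mathbb Z)$}

Let $C\ge1$ and $C^2\le L\le M$, and put $T=M/L$. By a \emph{cell} we mean a pair $\pi=(a/q,j)$, where $a/q$ is a reduced fraction modulo $1$ with $C\le q<2C$, and $j\in\mathbb Z$. A function $f$ is \emph{adapted} to this cell if
\[\supp f\subseteq[M/2,4M]\cap[(j-1)L,(j+1)L]\quad\text{and}\quad f^{(\nu)}\ll L^{-\nu}\ \text{for all }\nu\ge0.\]

\begin{theorem}\label{sieve}
Take $P$ distinct cells $\pi=(a/q,j)$, and for each of them an adapted function $f_\pi$. Put
\[\Sigma_\pi=\sum_mA(m,1)\,e(am/q)\,f_\pi(m).\]
Then
\begin{equation}\label{sieve-general}
\sum_\pi|\Sigma_\pi|^2\ll M^\eps\bigl(C^3T^2+P\,C\,M\,T^{-1/2}\bigr).
\end{equation}
If all the cells have the same fraction $a/q$, then
\begin{equation}\label{sieve-single}
\sum_\pi|\Sigma_\pi|^2\ll M^\eps\bigl(C^3T^2+CM\bigr).
\end{equation}
\end{theorem}

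\begin{proof}
We apply Theorem \ref{voronoi} to each $\Sigma_\pi$ and divide the dual sum into blocks $X\le d^2m<2X$, where $X$ is a power of $2$. Put
\[Y=(MX)^{1/3}/C,\]
so that the argument $y=d^2m/q^3$ of $\Omega_\pm$ satisfies $My\asymp Y^3$ in the block.

\emph{The extreme blocks.} Integration by parts gives $\widetilde f_\pi(s)\ll M^\sigma T^{-1}\langle t/T\rangle^{-B}$. By Stirling's formula the $\Gamma$-factors in $\Omega_\pm$ are $\ll\langle t\rangle^{3/2-3\sigma}$. Hence
\begin{equation}\label{crude}
\Omega_\pm(y)\ll_\sigma(My)^\sigma\,T^{3/2-3\sigma}\qquad(\sigma\le1/2).
\end{equation}
Taking $\sigma$ large and negative, we see that the blocks with $Y>TM^\eps$ are negligible in total.

For a block with $Y\le M^\eps$ we use \eqref{crude} with $\sigma=1/2$ and Weil's bound $|S(\overline a,\pm m;c)|\le\tau(c)c^{1/2}$. By Cauchy--Schwarz and \eqref{rs}, the block contributes
\[\ll M^{1/2+\eps}\sum_{d^2m<2X}\frac{|A(d,m)|}{(dm)^{1/2}}\ll M^\eps(MX)^{1/2}\ll M^\eps C^{3/2}\]
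to $\Sigma_\pi$. This adds $O(M^\eps PC^3)$ to the sum of squares. It is admissible in \eqref{sieve-general} because $C^2\le M/T$. It is admissible in \eqref{sieve-single} because there only $O(T)$ of the functions $f_\pi$ can be non-zero.

\emph{Separation of variables.} There remain $O(\log M)$ blocks with $M^\eps<Y\le TM^\eps$. We apply Theorem \ref{asymptotics}, with $J$ so large that the error term is negligible. It is enough to treat one block, one sign $\pm$, and one pair $(\ell,\kappa)$. Since
\[\frac q{dm}=\frac{Cd}X\cdot\frac qC\cdot\frac X{d^2m}\quad\text{and}\quad My=Y^3\cdot\frac{d^2m}X\cdot\frac{C^3}{q^3},\]
the corresponding part of $\Sigma_\pi$ can be written as
\[\Sigma_\pi'=\frac{CY^2}{XT}\sum_{d\mid q}d\sum_{N\le m<2N}b_d(m)\,S\Bigl(\overline a,\pm m;\frac qd\Bigr)\,\Psi_\pi(m),\qquad N=\frac X{d^2}.\]
Here $b_d(m)\ll|A(d,m)|$ does not depend on $\pi$, and, for the given $d$,
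\[\Psi_\pi(u)=\frac1L\int h_\pi(x)\,e\Bigl(\frac{3\kappa\,(xd^2u)^{1/3}}q\Bigr)\dd x\]
with a function $h_\pi\ll1$ supported in $\supp f_\pi$.

Let $\Lambda_d$ be the least constant such that
\[\sum_{\pi:\ d\mid q}\Bigl|\sum_{N\le m<2N}b_m\,S\Bigl(\overline a,\pm m;\frac qd\Bigr)\Psi_\pi(m)\Bigr|^2\le\Lambda_d\sum_m|b_m|^2\]
for all complex numbers $b_m$. Each $q$ has $O(M^\eps)$ divisors, so Cauchy--Schwarz and \eqref{rs} give
\begin{equation}\label{reduction}
\sum_\pi|\Sigma'_\pi|^2\ll M^\eps\,\frac{C^2Y^4}{XT^2}\,\max_{d<2C}d^2\Lambda_d.
\end{equation}

\emph{The inner products.} Fix $d$, and write $c=q/d$ and $c'=q'/d$ for two cells $\pi=(a/q,j)$ and $\pi'=(a'/q',j')$. Let $W\in C_{\mathrm c}^\infty(\mathbb R_+)$ be non-negative and equal to $1$ on $[1,2]$. By \eqref{halasz} we have $\Lambda_d\le\max_\pi\sum_{\pi'}|\mathcal G(\pi,\pi')|$, where
\[\mathcal G(\pi,\pi')=\sum_mW\Bigl(\frac mN\Bigr)\,S(\overline a,\pm m;c)\,\overline{S(\overline{a'},\pm m;c')}\,\Psi_\pi(m)\,\overline{\Psi_{\pi'}(m)}.\]
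We open the Kloosterman sums and apply Poisson summation. This gives
\begin{equation}\label{poisson}
\mathcal G(\pi,\pi')=\sum_{\substack{z\bmod c\\(z,c)=1}}\ \sum_{\substack{z'\bmod c'\\(z',c')=1}}e\Bigl(\frac{\overline{az}}c-\frac{\overline{a'z'}}{c'}\Bigr)\sum_{\xi\equiv\pm(z/c-z'/c')\bmod1}\mathcal J(\xi),
\end{equation}
where
\[\mathcal J(\xi)=\int W\Bigl(\frac uN\Bigr)\Psi_\pi(u)\,\overline{\Psi_{\pi'}(u)}\,e(\xi u)\dd u.\]
Inserting the definition of $\Psi_\pi$ and integrating over $u$ first, we find, in the notation of Lemma \ref{integral}, that
\begin{equation}\label{J}
\mathcal J(\xi)\ll N\sup_{x,x'}|I(\mu,N\xi)|,\qquad\mu=3\kappa X^{1/3}\Bigl(\frac{x^{1/3}}q-\frac{x'^{1/3}}{q'}\Bigr)\ll Y.
\end{equation}
The supremum is over $x\in\supp f_\pi$ and $x'\in\supp f_{\pi'}$.

Consider first the terms with $\xi\ne0$. Each $\xi$ is a multiple of $1/[c,c']$. It arises from at most $(c,c')$ pairs $(z,z')$, since this is the order of the kernel of the map $(z,z')\mapsto z/c-z'/c'\bmod1$. The bound of Lemma \ref{integral} decreases in $|\rho|$, so the sum over $\xi$ may be compared with an integral. These terms therefore contribute
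\begin{equation}\label{nonzero}
\ll(c,c')\cdot N\cdot\frac{[c,c']}N\int\limits_0^\infty\frac{\dd\rho}{\rho^{1/2}(1+\rho/Y)}\ll cc'\,Y^{1/2}\ll\frac{C^2Y^{1/2}}{d^2}
\end{equation}
to each $\mathcal G(\pi,\pi')$.

The frequency $\xi=0$ occurs only if $c=c'$ and $z=z'$, because both fractions are reduced. Then $q=q'$, and the sum over $z$ in \eqref{poisson} is a Ramanujan sum, of absolute value at most $(\overline a-\overline{a'},c)$. Summed over $a'$ modulo $q$, this is at most $q\,\tau(c)$. If $|j-j'|\ge3$, then $|\mu|\asymp Y|j-j'|/T$ in \eqref{J}, so that $\mathcal J(0)\ll N\langle Y(j-j')/T\rangle^{-2}$. In any case $\mathcal J(0)\ll N$. The zero frequencies thus contribute
\begin{equation}\label{zero}
\ll q\,\tau(c)\,N\,(1+T/Y)\ll M^\eps\,CNT/Y
\end{equation}
to the whole sum $\sum_{\pi'}|\mathcal G(\pi,\pi')|$.

From \eqref{nonzero} and \eqref{zero} we get
\[d^2\Lambda_d\ll M^\eps\bigl(CXT/Y+PC^2Y^{1/2}\bigr).\]
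We substitute this into \eqref{reduction} and use $X=C^3Y^3/M$. The result is
\[\sum_\pi|\Sigma'_\pi|^2\ll M^\eps\Bigl(\frac{C^3Y^3}T+\frac{PCMY^{3/2}}{T^2}\Bigr),\]
and \eqref{sieve-general} follows since $Y\le TM^\eps$.

\emph{A single fraction.} Now the Kloosterman sum does not depend on $\pi$. We apply Cauchy--Schwarz to the integral defining $\Psi_\pi$ and sum over $j$. The left-hand side in the definition of $\Lambda_d$ is then
\[\ll\frac1L\int\limits_{M/2}^{4M}\Bigl|\sum_{N\le m<2N}b_m\,S(\overline a,\pm m;c)\,e\Bigl(\frac{3\kappa(xd^2m)^{1/3}}q\Bigr)\Bigr|^2\dd x.\]
After the substitution $x=Mz^3$ the frequencies are spaced $\gg Y/N$ apart. By \eqref{mvt} and Weil's bound, $\Lambda_d\ll M^\eps(C/d)\,T\,(1+N/Y)$. Hence
\[d^2\Lambda_d\ll M^\eps\bigl(C^2T+CXT/Y\bigr).\]
The right-hand side of \eqref{reduction} is now $\ll M^\eps(CMY/T+C^3Y^3/T)$, which gives \eqref{sieve-single}.
\end{proof}

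\section{Proofs of the upper bounds}

We need a partition of unity along the Farey arcs in which each function is smooth on the scale of its own arc. Neighbouring arcs can have very different lengths, so the longer arcs are given priority.

\begin{lemma}\label{partition}
Let $Q\ge1$. To each reduced fraction $p=a/q\in\mathbb Q$ with $1\le q\le Q$ one can attach a smooth function $\varphi_p\colon\mathbb R\to[0,1]$, supported where $|\beta-p|\le2/(qQ)$, in such a way that $\sum_p\varphi_p=1$ and $\varphi_p^{(\nu)}\ll(qQ)^\nu$ for all $\nu\ge0$.
\end{lemma}

\begin{proof}
Order the fractions by their denominators, and those with equal denominators by size. Put $\eta_p(\beta)=\eta(qQ(\beta-p))$ and
\[\varphi_p=\eta_p\prod_{p'\prec p}(1-\eta_{p'}).\]
Locally only finitely many factors differ from $1$. We have $\sum_p\varphi_p=1-\prod_p(1-\eta_p)$, and the last product vanishes everywhere by Dirichlet's approximation theorem.

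Fractions with denominators in $[C,2C[$ are at least $1/(4C^2)$ apart. Thus, for each $C\le Q$, a given $\beta$ lies in $\supp\eta_{p'}$ for only $O(1)$ of them. Summing over dyadic $C$, we see that the numbers $q'Q$, for the fractions $p'\preceq p$ with $\beta\in\supp\eta_{p'}$, add up to $O(qQ)$. The derivative bounds now follow from Leibniz's rule.
\end{proof}

Theorems \ref{pointwise} and \ref{almost-all} are both contained in the next result.

\begin{theorem}\label{large-values}
Let $n=3$ and $1\le\Delta\le H\le M$. Let $I_1,\ldots,I_R$ be disjoint subintervals of $[M,3M]$ of length at most $\Delta$, let $\alpha_1,\ldots,\alpha_R$ be real, and put
\[S_r=\sum_{m\in I_r}A(m,1)\,e(m\alpha_r).\]
Then
\[\sum_{r=1}^R|S_r|^2\ll M^\eps\Bigl(\frac{\Delta M^2}{H^{3/2}}+RM^{1/2}H+\frac{RM^{1/2}\Delta^2}{H^{3/4}}\Bigr).\]
If $R=1$, the last term may be omitted.
\end{theorem}

\begin{proof}
We may assume that $0\le\alpha_r<1$.

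\emph{Smoothing.} Let $\chi\colon\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,\infty[$. If $I_r$ has the endpoints $x_r\le y_r$, put
\[v_{r,U}(x)=\chi\Bigl(\frac{x-x_r}U\Bigr)\,\chi\Bigl(\frac{y_r-x}U\Bigr).\]
Let $U_0=M^{1/10}$. The characteristic function of $I_r$ differs from $v_{r,U_0}$ at $O(U_0)$ integers, all of them in $I_r$. By Cauchy--Schwarz and the Rankin--Selberg bound, this difference contributes $O(M^{11/10})$ to $\sum|S_r|^2$. That is admissible, because
\[\Delta M^2H^{-3/2}+M^{1/2}H\ge\bigl(\Delta M^2H^{-3/2}\bigr)^{2/5}\bigl(M^{1/2}H\bigr)^{3/5}=\Delta^{2/5}M^{11/10}.\]
Next, $v_{r,U_0}$ is the sum of the functions $v_{r,U}-v_{r,2U}$ over $U=2^kU_0\le\Delta$ with $k\ge0$. It is enough to treat one such $U$. The function $w_r=v_{r,U}-v_{r,2U}$ vanishes outside $I_r$, is supported within $4U$ of the two endpoints, and satisfies $w_r^{(\nu)}\ll U^{-\nu}$. We discard the $r$ for which it vanishes identically; at most $M$ values of $r$ remain.

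By duality we have to bound $|\sum_mA(m,1)F(m)|^2$, where
\[F(x)=\sum_rz_r\,w_r(x)\,e(\alpha_rx),\qquad\sum_r|z_r|^2=1.\]
As the intervals are disjoint, $\|F\|_2^2\ll U$.

\emph{Decomposition into cells.} Put $Q=H^{1/2}$. By Lemma \ref{partition} and Fourier inversion,
\[F(x)=\sum_pe(px)\,g_p(x),\qquad g_p(x)=\int\widehat F(\beta)\,\varphi_p(\beta)\,e\bigl((\beta-p)x\bigr)\dd\beta.\]
Since $\sum_p\varphi_p^2\le1$, Plancherel's theorem gives
\begin{equation}\label{plancherel}
\sum_p\|g_p\|_2^2\le\|F\|_2^2\ll U.
\end{equation}
We multiply the decomposition by $W_0(x/M)$, where $W_0$ is smooth, equal to $1$ on $[1,3]$ and supported in $[1/2,4]$. This does not change $F$. We then sort the fractions $p=a/q$ into $O(\log M)$ ranges $C\le q<2C$ with $1\le C\le Q$, and fix one range. Put $L=CQ$, so that $C^2\le L\le H\le M$.

Choose a smooth $\omega$ supported in $[-1,1]$ with $\sum_j\omega(x-j)=1$, and define
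\[\lambda_{p,j}^2=\frac1L\int\frac{|g_p(x)|^2}{\langle x/L-j\rangle^2}\dd x,\qquad f_{p,j}(x)=\frac{g_p(x)}{\lambda_{p,j}}\,\omega\Bigl(\frac xL-j\Bigr)\,W_0\Bigl(\frac xM\Bigr),\]
omitting the $p$ with $g_p=0$. The function $\widehat g_p$ is supported in $[-2/L,2/L]$. Hence $g_p$ equals its convolution with $L^{-1}k(\cdot/L)$, for a fixed Schwartz function $k$. Differentiating this identity and applying Cauchy--Schwarz, we get $g_p^{(\nu)}(x)\ll\lambda_{p,j}L^{-\nu}$ for $|x-jL|\le L$. Thus $f_{p,j}$ is adapted to the cell $(p\bmod1,j)$. The fractions in our range contribute
\begin{equation}\label{cells}
\sum_{p,j}\lambda_{p,j}\,\Sigma_{p,j},\qquad\Sigma_{p,j}=\sum_mA(m,1)\,e(pm)\,f_{p,j}(m),
\end{equation}
to $\sum A(m,1)F(m)$, and \eqref{plancherel} shows that
\begin{equation}\label{lambda}
\sum_{p,j}\lambda_{p,j}^2\ll U/L.
\end{equation}

\emph{Counting the cells.} Let $g_{p,r}$ be the function obtained in place of $g_p$ when $F$ is replaced by $w_r(x)e(\alpha_rx)$. We have two bounds for it:
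\[g_{p,r}(x)\ll\bigl\langle U\dist(\alpha_r,\supp\varphi_p)\bigr\rangle^{-B},\qquad g_{p,r}(x)\ll\bigl\langle L^{-1}\dist(x,\supp w_r)\bigr\rangle^{-B}.\]
The first holds since $\widehat w_r(\xi)\ll U\langle U\xi\rangle^{-B}$. The second holds since $\widehat\varphi_p(x)\ll L^{-1}\langle x/L\rangle^{-B}$ by Lemma \ref{partition}. Call $(p,j)$ \emph{active} if, for some $r$,
\[\dist(\alpha_r,\supp\varphi_p)\le M^\eps/U\quad\text{and}\quad\dist(jL,\supp w_r)\le M^\eps L.\]
For any other pair the two bounds give $\lambda_{p,j}f_{p,j}\ll M^{-B}\langle p\rangle^{-2}$. Those pairs therefore make a negligible total contribution to \eqref{cells}. The active pairs have $p\in[-3,4]$. After dividing them into $O(1)$ classes, we may assume that they define distinct cells.

The fractions in our range are $\gg C^{-2}$ apart, and $C^2\le L$. So each $r$ accounts for $O(M^\eps(1+C^2/U))$ fractions and $O(M^\eps(1+U/L))$ values of $j$. The number of active pairs is thus
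\begin{equation}\label{count}
P\ll M^\eps R\,\max\{L/U,\ U/L\}.
\end{equation}

\emph{Conclusion.} We apply Cauchy--Schwarz to the active part of \eqref{cells}, and then use \eqref{lambda} and \eqref{sieve-general} with $T=M/(CQ)$. This gives
\begin{equation}\label{final}
\Bigl|\sum_{\text{active}}\lambda_{p,j}\Sigma_{p,j}\Bigr|^2\ll M^\eps\,U\Bigl(\frac{M^2}{Q^3}+P\Bigl(\frac{CM}Q\Bigr)^{1/2}\Bigr).
\end{equation}
The first term is at most $M^\eps\Delta M^2H^{-3/2}$. If $L\ge U$, then by \eqref{count} the second term is
\[\ll M^\eps RL\,(CM/Q)^{1/2}\le M^\eps RHM^{1/2}.\]
If $L<U$, it is
\[\ll M^\eps\,\frac{RU^2}{CQ}\Bigl(\frac{CM}Q\Bigr)^{1/2}\le M^\eps R\,\Delta^2M^{1/2}H^{-3/4}.\]
This proves the general bound.

Suppose finally that $R=1$ and $L<U$. Then $C^2<U$, so only $O(M^\eps)$ fractions occur in active pairs. We apply \eqref{sieve-single} to each of them. The right-hand side of \eqref{final} is then replaced by
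\[M^\eps\,U\Bigl(\frac{M^2}{Q^3}+\frac MQ\Bigr)\ll M^\eps\Delta M^2H^{-3/2},\]
where we used $Q^2\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Take $R=1$ and $H=\Delta^{2/5}M^{3/5}$ in Theorem \ref{large-values}. Then $\Delta\le H\le M$, and the two remaining terms both equal $\Delta^{2/5}M^{11/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost-all}]
We claim that, in the setting of Theorem \ref{large-values} with $R\ll M/\Delta$,
\begin{equation}\label{discrete}
\sum_{r=1}^R|S_r|^2\ll\Delta^{1/7}M^{3/2+\eps}.
\end{equation}
If $\Delta\le M^{7/12}$, Cauchy--Schwarz and the Rankin--Selberg bound give $O(\Delta M)$, which suffices. If $\Delta\ge M^{7/8}$, the case $R=1$, $H=M$ of Theorem \ref{large-values} gives $|S_r|^2\ll M^{3/2+\eps}$ for each $r$, which suffices too. In between, we take $H=\Delta^{8/7}$. The last two terms in Theorem \ref{large-values} are then $\ll\Delta^{1/7}M^{3/2}$. The first is $\Delta^{-5/7}M^2$, which is no larger since $\Delta\ge M^{7/12}$.

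Now write $x=M+u+2r\Delta$ with $0\le u<2\Delta$ and an integer $r\ge0$. For fixed $u$ the intervals $[x,x+\Delta]$ with $x\le2M$ are disjoint and lie in $[M,3M]$. We apply \eqref{discrete} to them, choosing each $\alpha_r$ so that the supremum is attained, and integrate over $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{triple}]
Divide $[M,2M]$ into $R\ll M/\Delta$ disjoint intervals $I_r$ of length at most $\Delta$. Let $B_r(\beta)=\sum b(k)e(k\beta)$ and $C_r(\beta)=\sum c(k)e(k\beta)$, with $k$ running over the positive integers within $2\Delta$ of $I_r$. Let $E(\theta)=\sum_{1\le h\le\Delta}e(-h\theta)$. The terms with $m\in I_r$ add up to
\[\int\limits_0^1\!\!\int\limits_0^1E(\theta)\Bigl(\sum_{m\in I_r}A(m,1)\,e\bigl(m(\beta-\theta)\bigr)\Bigr)B_r(\theta-2\beta)\,C_r(\beta)\dd\beta\dd\theta.\]
By Parseval's identity and the bound $\int_0^1|E|\ll\log M$, this is $\ll\Delta\log M\cdot|S_r|$ for a suitable $\alpha_r$. Finally, $\sum|S_r|\ll\Delta^{-3/7}M^{5/4+\eps}$ by \eqref{discrete} and Cauchy--Schwarz.
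\end{proof}

\section{$\Omega$-results}\label{omega-section}

We return to general $n$. For a lower bound it is enough to look at those frequencies at which the dual sum is short. No information about the other frequencies is needed, and this is why the Lindel\"of hypothesis can be avoided.

Let $K$ be as in Lemma \ref{lower-rs}. Fix a non-zero smooth function $W\ge0$ supported in $[4/3,5/3]$. Fix also a smooth $V\colon\mathbb R\to[0,1]$ which equals $1$ on $[1,2K]$ and is supported in $[1/2,3K]$. Put
\[\Phi(t)=\sum_m\frac{A(m)}{m^{1/2+2\pi it}}\,W\Bigl(\frac mM\Bigr),\qquad\mathcal E=\int V\Bigl(\frac tT\Bigr)\,|\Phi(t)|^2\dd t.\]

\begin{lemma}\label{energy}
If $\delta>0$ is a sufficiently small constant and $M^{1/n}\le T\le\delta M^{1/(n-1)}$, then $\mathcal E\gg T$.
\end{lemma}

\begin{proof}
Put $N=T^n/M$, so that $1\le N\le\delta T$. Let $t\asymp T$ and $s_0=1/2+2\pi it$. By Mellin inversion,
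\[\Phi(t)=\frac1{2\pi i}\int\limits_{(-1)}L(s_0+u)\,\widetilde W(u)\,M^u\dd u.\]
We have $|\gamma(s_0)|\asymp1$ and, on the whole line $\Re u=-1$,
\[\gamma(s_0+u)=\gamma(s_0)\,t^{-nu}\bigl(1+O(|u|^{n+2}/t)\bigr).\]
For $|u|\le t^{1/2}$ this is Stirling's formula, and for larger $|u|$ it follows from $\gamma(s_0+u)\ll(t+|u|)^n$. We insert \eqref{fe}. The dual series converges absolutely on this line, so
\[\Phi(t)=\gamma(s_0)\sum_d\frac{\overline{A(d)}}{d^{1/2-2\pi it}}\,W\Bigl(\frac{t^n}{dM}\Bigr)+O\Bigl(\frac NT\Bigr).\]

Only $d\asymp N$ occur. We integrate the squared modulus of the sum over $d$ against $V(t/T)$. The diagonal terms are non-negative, and by Lemma \ref{lower-rs} those with $N<d\le KN$ already contribute $\gg T$. For $d\ne d'$, two integrations by parts bound the integral over $t$ by $O(T(T|d-d'|/N)^{-2})$. By the Rankin--Selberg bound the off-diagonal terms contribute $\ll T(N/T)^2\le\delta^2T$. The square of the error term $O(N/T)$ integrates to $O(\delta^2T)$ as well. None of the implied constants depends on $\delta$, and the lemma follows.
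\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
Take $\delta\le1/(24K)$ as in Lemma \ref{energy}, and put
\[c=\delta,\qquad T=\delta\min\bigl\{M/\Delta,\ M^{1/(n-1)}\bigr\}.\]
For large $M$ and $\Delta\le cM^{1-1/n}$ the lemma applies. Define
\[f(y)=y^{-1/2}\,W\Bigl(\frac yM\Bigr)\int V\Bigl(\frac tT\Bigr)\,\overline{\Phi(t)}\,y^{-2\pi it}\dd t.\]
Then $\sum_mA(m)f(m)=\mathcal E$. Plancherel's theorem in the variable $\log y$ gives $\|f\|_2^2\ll\mathcal E$.

In this integral $t/y\le1/(8\Delta)$. Repeated integration by parts therefore shows that $\widehat f(\xi)$ and its first two derivatives are $\ll M^{O(1)}(M|\xi|)^{-B}$ for $|\xi|\ge1/(4\Delta)$, with the exponent $O(1)$ independent of $B$. Note that $M|\xi|\gg M^{1/n}$ for these $\xi$.

Let $\mathbf 1$ be the characteristic function of $[0,\Delta]$. Its Fourier transform has size $\asymp\Delta$ for $|\xi|\le1/(2\Delta)$, so we may define $g$ by
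\[\widehat g(\xi)=\widehat f(\xi)\,\eta(4\Delta\xi)\,/\,\widehat{\mathbf 1}(\xi).\]
Then $\|g\|_2\ll\mathcal E^{1/2}/\Delta$, and the bounds for $\widehat f$ give
\[f(y)-(g*\mathbf 1)(y)\ll M^{-B}\langle y\rangle^{-2}.\]
Moreover, $g$ is the convolution of $f$ with $\Delta^{-2}k(\cdot/\Delta)$ for a fixed Schwartz function $k$. Since $f$ is supported in $[4M/3,5M/3]$, it follows that $g(x)\ll M^{-B}\langle x\rangle^{-3}$ outside $[M,2M]$.

Write $D(x)=\sum_{x\le m\le x+\Delta}A(m)$, so that trivially $D(x)\ll|x|+\Delta$. Then
\[\mathcal E=\sum_mA(m)\,(g*\mathbf 1)(m)+O(1)=\int\limits_{\mathbb R}D(x)\,g(x)\dd x+O(1)=\int\limits_M^{2M}D(x)\,g(x)\dd x+O(1).\]
By Cauchy--Schwarz and Lemma \ref{energy},
\[\int\limits_M^{2M}|D(x)|^2\dd x\gg\Delta^2\mathcal E\gg\Delta^2T\gg\min\bigl\{\Delta M,\ \Delta^2M^{1/(n-1)}\bigr\},\]
as claimed.
\end{proof}

\end{document}
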